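\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rS}{\mathbf{S}}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\thetahat}{\widehat{\theta}}

\title{A Tangent Line Shows that Exponential Weights\\ are Optimal in Expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent H{\o}gsgaard, Rebeschini and Wegel recently proved that aggregation with exponential weights (AEW), run on $n$ i.i.d.\ observations and $M$ functions at a sufficiently high temperature $T$, has expected excess risk at most $T\log(M)/(n+1)$. Their proof rests on two separate arguments, one for bounded, $L$-Lipschitz, $\mu$-strongly convex losses and one that reaches a better constant for squared loss. We replace both by a single tangent line inequality, which follows in a few lines from $e^u\geq 1+u$. The whole proof fits on one page and works for every $T\geq 2L^2/\mu$. This condition is weaker than the original one for general losses, and for squared loss on $[0,b]$ it is exactly the original condition $T\geq 4b^2$.
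\end{abstract}

\section{Introduction and Main Results}

Let $\cX$ be a measurable space, $\cY\subset\RR$ an interval, and $\ell:\cY^2\to[0,\infty)$ a measurable loss. In \emph{model selection aggregation}, we are given a dictionary $\cF=\{f_1,\ldots,f_M\}$ of measurable maps $\cX\to\cY$, together with $n$ independent observations $\rS=(X_i,Y_i)_{i=1}^n$ from an unknown distribution $P$ on $\cX\times\cY$. We look for a predictor $f$ whose risk
\[
    \cR_P(f)=\EE_{(X,Y)\sim P}\left[\ell(f(X),Y)\right]
\]
is not much larger than $\min_k\cR_P(f_k)$. We work with the following class of losses.

\begin{assumption}\label{asm:loss}
There are constants $L,\mu>0$ such that, for each $y\in\cY$,
\begin{enumerate}
    \item the function $t\mapsto\ell(t,y)$ is $L$-Lipschitz on $\cY$;
    \item the function $t\mapsto\ell(t,y)-\frac{\mu}{2}t^2$ is convex on $\cY$.
\end{enumerate}
\end{assumption}

The main example is the squared loss $(t-y)^2$ on $\cY=[0,b]$, which has $L=2b$ and $\mu=2$. For this loss the minimax excess risk is of order $\min\{1,\log(M)/n\}$ \citep{tsybakov2003}.

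The \emph{aggregation with exponential weights} (AEW) estimator at temperature $T>0$ is
\begin{equation}\label{eqn:AEW}
    \fhat_T=\sum_{j=1}^M\thetahat_jf_j
    \qquad\text{where}\qquad
    \thetahat_j=\frac{\exp\left(-\frac1T\sum_{i=1}^n\ell(f_j(X_i),Y_i)\right)}{\sum_{k=1}^M\exp\left(-\frac1T\sum_{i=1}^n\ell(f_k(X_i),Y_i)\right)}.
\end{equation}
Optimal bounds in expectation have long been available for its average over all initial segments of the sample \citep{catoni2004,audibert2007,juditsky2008}, and for AEW itself in fixed design \citep{leung2006,dalalyan2008}. In random design, \citet{lecue2013} showed that AEW is suboptimal in expectation at low temperatures and asked what happens at large constant ones.

\citet{hogsgaard2026} answered this question. Their Theorem~1 gives the bound \eqref{eqn:main} below in two cases:
\begin{enumerate}
    \item[(a)] Assumption~\ref{asm:loss} holds, $\ell\leq B$, and $(L^2/T)\exp(B/T)\leq\mu/2$;
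    \item[(b)] $\ell$ is the squared loss on $[0,b]$ and $T\geq4b^2$.
\end{enumerate}
Their proof, the only earlier one we know of, combines exchangeability and an entropy bound with a \emph{tilting inequality} that compares the weights with and without one observation. The tilting inequality is where the difficulty lies, and they prove it by a different method in each case. We keep their strategy and give one short proof of that step, which covers both cases and yields the following statement.

\begin{theorem}[Optimality of AEW in expectation]\label{thm:main}
Under Assumption~\ref{asm:loss}, let $T\geq2L^2/\mu$. Then for all $M,n\in\NN$, all dictionaries $\cF$ of size $M$ and all distributions $P$,
\begin{equation}\label{eqn:main}
    \EE_{\rS\sim P^n}\left[\cR_P(\fhat_T)\right]\leq\min_{1\leq k\leq M}\cR_P(f_k)+\frac{T\log M}{n+1}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains both (a) and (b). In case (a) we have $T\geq(2L^2/\mu)\exp(B/T)>2L^2/\mu$, and in case (b) we have $2L^2/\mu=4b^2$. The gain over (a) is that $B$ no longer enters the condition on $T$. The loss class is essentially unchanged, since a loss satisfying Assumption~\ref{asm:loss} becomes bounded after subtracting a function of $y$ \citep[Appendix~B]{saad2021}.
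\end{remark}

Section~\ref{sec:proof} contains the full proof, and Section~\ref{sec:discussion} compares it with the original.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

A convex loss lies above its tangent lines. The following lemma says that the excess loss $d$ over the point of tangency stays above the tangent even after it is multiplied by the exponential weight $e^{-d/T}$.

\begin{lemma}[A tangent line inequality]\label{lem:tangent}
Under Assumption~\ref{asm:loss}, let $T\geq2L^2/\mu$ and $m,y\in\cY$. There is a slope $g\in\RR$ such that for every $t\in\cY$,
\[
    d\,e^{-d/T}\geq g\,(t-m)\qquad\text{where}\qquad d=\ell(t,y)-\ell(m,y).
\]
\end{lemma}

We first deduce the theorem, and prove the lemma in Section~\ref{sec:lemma}. Draw a test point $(X_{n+1},Y_{n+1})\sim P$ independently of $\rS$, and form the exponential weights of all $n+1$ observations:
\[
    \ell_{ij}=\ell(f_j(X_i),Y_i),\qquad S_j=\sum_{i=1}^{n+1}\ell_{ij},\qquad p_j=\frac{e^{-S_j/T}}{\sum_{k=1}^Me^{-S_k/T}}.
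\]
Let $m=\fhat_T(X_{n+1})\in\cY$ be the prediction of AEW, and put $d_j=\ell_{n+1,j}-\ell(m,Y_{n+1})$. By \eqref{eqn:AEW}, $p_j=c\,\thetahat_je^{-d_j/T}$ for some $c>0$ that does not depend on $j$. Lemma~\ref{lem:tangent}, with $y=Y_{n+1}$ and $t=f_j(X_{n+1})$, gives
\[
    \sum_{j=1}^Mp_jd_j=c\sum_{j=1}^M\thetahat_j\,d_je^{-d_j/T}\geq cg\sum_{j=1}^M\thetahat_j\left(f_j(X_{n+1})-m\right)=0.
\]
In other words, for every realization of the data,
\begin{equation}\label{eqn:tilt}
    \ell\big(\fhat_T(X_{n+1}),Y_{n+1}\big)\leq\sum_{j=1}^Mp_j\ell_{n+1,j}.
\end{equation}
The weights $p_j$ are symmetric in the $n+1$ i.i.d.\ observations, so $\EE[\sum_jp_j\ell_{ij}]\in[0,\infty]$ is the same for every $i$. Taking expectations in \eqref{eqn:tilt} therefore yields
\begin{equation}\label{eqn:symmetry}
    \EE\left[\cR_P(\fhat_T)\right]\leq\frac1{n+1}\,\EE\Bigg[\sum_{j=1}^Mp_jS_j\Bigg].
\end{equation}
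Finally, fix any $k$. Since $S_j=S_k+T\log(p_k/p_j)$ and $p_k\leq1$, Jensen's inequality gives
\[
    \sum_{j=1}^Mp_jS_j\leq S_k+T\sum_{j=1}^Mp_j\log\frac1{p_j}\leq S_k+T\log M.
\]
Inserting this into \eqref{eqn:symmetry} and using $\EE[S_k]=(n+1)\cR_P(f_k)$ proves \eqref{eqn:main}.\qed

\subsection{Proof of Lemma~\ref{lem:tangent}}\label{sec:lemma}

Let $g$ be a one-sided derivative of the convex function $\ell(\cdot,y)$ at $m$, taken within $\cY$ (if $\cY$ is a single point, let $g=0$). Write $a=g\,(t-m)$. The Lipschitz property gives $|a|,|d|\leq L|t-m|$, and strong convexity gives $d-a\geq\frac\mu2(t-m)^2$. As $\mu/2\geq L^2/T$, it follows that
\begin{equation}\label{eqn:gap}
    d-a\geq\frac{\max\{d^2,\,ad\}}{T}.
\end{equation}
We now combine \eqref{eqn:gap} with $e^u\geq1+u$.

\emph{Case $d\geq0$:} Here $d\,e^{-d/T}\geq d-d^2/T\geq a$.

\emph{Case $d<0$:} Here $a\leq d<0$, so $a\,e^{d/T}\leq a+ad/T\leq d$.

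In both cases $d\,e^{-d/T}\geq a$, as claimed.\qed

\section{Discussion}\label{sec:discussion}

Inequality \eqref{eqn:tilt} is the tilting inequality of \citet[Lemmas~1 and~2]{hogsgaard2026}. The steps after it are a condensed form of their argument, which draws on the leave-one-out method \citep[e.g.,][]{forster2002} and on a standard entropy bound \citep[e.g.,][]{leung2006}. Trading strong convexity against the squared Lipschitz constant, as in \eqref{eqn:gap}, is also familiar; see \citet{hazan2007} and \citet{lecue2014} for related quadratic bounds. Our contribution is Lemma~\ref{lem:tangent} and the derivation of \eqref{eqn:tilt} from it.

The simplification comes from the choice of the point around which the loss is expanded. In case (a), \citet{hogsgaard2026} expand around the mean prediction under $p$, and so must bound how far this mean moves when the test point is removed. They do this with a covariance identity, the mean value theorem and a bound on the normalizing constant, at the cost of the factor $\exp(B/T)$. In case (b) they average a pointwise inequality, as we do, but theirs is centered at the root mean squared error under $p$ and comes from the monotonicity of an auxiliary function specific to squared loss. We expand around the prediction that AEW actually makes. The linear term then averages to zero under $\thetahat$, and only the sign of the normalizing constant matters.

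The threshold $2L^2/\mu$ cannot be lowered in \eqref{eqn:tilt}. To see this, take squared loss on $[0,b]$ and $T<4b^2$, and choose $m\in(\sqrt T/2,b)$. The function $\psi(t)=(t^2-m^2)e^{-(t^2-m^2)/T}$ has $\psi(m)=0$ and $\psi''(m)=2-8m^2/T<0$. Suppose that $M=2$, that $f_1$ and $f_2$ agree on the training sample, and that they predict $m\pm\varepsilon$ at a test point with label $0$. Then $\thetahat=(1/2,1/2)$, and for small $\varepsilon>0$,
\[
    \sum_{j=1}^2p_jd_j=\frac c2\big(\psi(m+\varepsilon)+\psi(m-\varepsilon)\big)<0,
\]
so \eqref{eqn:tilt} fails. This example concerns only the pointwise inequality. It does not decide whether AEW remains optimal in expectation at some temperatures below $4b^2$.

\end{document}
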